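\documentclass[a4paper,11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\Var}{Var}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\de}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
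\newcommand{\fa}{\mathfrak{a}}
\newcommand{\PB}{P_{\mathrm{B}}}
\newcommand{\PC}{P_{\mathrm{C}}}
\newcommand{\PT}{P_{\mathrm{th}}}
\newcommand{\cb}{\chi_{\mathrm{B}}}
\newcommand{\ct}{\chi_{\mathrm{th}}}
\newcommand{\FB}{F^{\mathrm{BEC}}}
\newcommand{\tg}{\widetilde{g}}
\newcommand{\tM}{\widetilde{M}}

\begin{document}

\title{A short proof of the upper bound for the grand canonical free energy
of the Bose gas in the Gross--Pitaevskii limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Boccato, Deuchert and Stocker proved an upper bound for the free energy of the
homogeneous Bose gas in the Gross--Pitaevskii limit, at temperatures on the scale
of the critical one, that resolves the number fluctuations of the condensate and a
thermal Bogoliubov correction. We give a short proof of their theorem. It allows
hard cores and lowers the remainder from $N^{7/12}$ to $N^{5/9}$. The trial state is
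a mixture of coherent states multiplied by a Jastrow factor. We combine its kinetic
energy with its entropy before estimating either, and what remains is a computation
with a classical Gaussian field.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction and main results}

\subsection{Background and summary}

In a dilute Bose gas the interaction is strong at short distances, but it is expected
to enter the thermodynamics only through its scattering length. The Gross--Pitaevskii
(GP) limit, in which $N$ particles in a fixed box have a scattering length of order
$1/N$, is a natural setting in which to prove this. At zero temperature the leading
order of the energy was found in \cite{LSY00}, and the next order and the excitation
spectrum in \cite{BBCS}.

At temperatures on the scale of the critical temperature for Bose--Einstein
condensation (BEC), the free energy is of order $N^{5/3}$ and the interaction changes
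it by a term of order $N$. This term was computed in \cite{DSY} for trapped gases and
in \cite{DS} on the torus. The corresponding result in the thermodynamic limit is due
to Seiringer \cite{Sei08} (lower bound) and Yin \cite{Yin} (upper bound), see also
\cite{BBCD}.

Boccato, Deuchert and Stocker \cite{BDS} obtained an upper bound that also contains
the terms of order $N^{2/3}\ln N$ and $N^{2/3}$. They treat potentials in $L^3$ and
have a remainder of order $N^{7/12}$. Their trial state is built from a Bogoliubov
Gibbs state, whose eigenfunctions are dressed with a quartic operator on Fock space.
Caporaletti and Deuchert \cite{CD} replaced this operator by a Jastrow factor. This
allows hard cores and gives a remainder of order $N^{11/18}$. It requires pointwise
bounds on the reduced densities of the undressed state and of its eigenfunctions. For
the mean-field analogue of the problem we refer to \cite{DNN}.

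This article contains a shorter proof of both results. It rests on three observations.
First, the Bogoliubov correction comes from highly occupied modes, and is therefore
produced by a Gaussian mixture of coherent states. Second, the particles in a coherent
state form a Poisson process, so that the norm of the dressed vector factors out of
the bound for its interaction energy. Third, if the dressed vectors are not normalized
one by one, then a single application of Jensen's inequality bounds the entropy by an
expression whose main term cancels that of the kinetic energy exactly. As a result we
need no Bogoliubov transformation, no commutator expansion, no reduced density
matrices, and no eigenfunctions other than occupation number states.

\subsection{Notation}

We write $a\lesssim b$ or $a=O(b)$ if $a\le Cb$ or $|a|\le Cb$, respectively, and
$a\sim b$ if $a\lesssim b\lesssim a$. Constants may depend on the potential, on the
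side length $L$ of the box, and on the compact set $I$ in Theorem~\ref{thm:main}. The
parameter $N$ is always assumed to be large. On $\mathbb C$ we use the measure
$\mathrm dz=\pi^{-1}\de\Re z\de\Im z$, and on $\mathbb C^k$ the product measure.

\subsection{Fock space and Hamiltonian}

Let $\Lambda$ be the three-dimensional torus of side length $L$, let
$\Lambda^*=(2\pi/L)\mathbb Z^3$ and $\Lambda_+^*=\Lambda^*\setminus\{0\}$. We denote by
$\cF$ the bosonic Fock space over $L^2(\Lambda)$, by $\cN$ the number operator, and by
$a_p^*,a_p$ the creation and annihilation operators of the normalized plane wave with
momentum $p\in\Lambda^*$. On the $k$-particle sector the Hamiltonian is
\begin{equation}
\cH_N=\sum_{i=1}^k-\Delta_i+\sum_{1\le i<j\le k}v_N(x_i-x_j),
\qquad v_N(x)=N^2v(N|x|),
\end{equation}
defined through its quadratic form. Here $|x|$ is the distance to the origin in
$\Lambda$, and $v:[0,\infty)\to[0,\infty]$ is measurable and vanishes outside an
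interval $[0,R]$. We write $\cK$ for the kinetic part of $\cH_N$. If $\fa$ is the
scattering length of $v$ (see Appendix~\ref{app:scat}), then that of $v_N$ is
$\fa_N=\fa/N$.

\subsection{Grand canonical free energy and Gibbs variational principle}

The free energy at inverse temperature $\beta$ and expected particle number $N$ is
\begin{equation}\label{eq:F}
F(\beta,N,L)=-\frac1\beta\ln\tr e^{-\beta(\cH_N-\mu\cN)}+\mu N,
\end{equation}
where $\mu$ is such that the Gibbs state has $N$ particles on average. Let
$S(\Gamma)=-\tr[\Gamma\ln\Gamma]$. By the Gibbs variational principle, every state
$\Gamma$ with finite energy and finite expected particle number satisfies
\begin{equation}\label{eq:Gibbs}
F(\beta,N,L)\le\tr[\cH_N\Gamma]-\frac1\beta S(\Gamma)+\mu\big(N-\tr[\cN\Gamma]\big).
\end{equation}
We will not need any information on $\mu$.

\subsection{The ideal Bose gas on the torus}

For $v=0$ the chemical potential $\mu_0<0$ and the occupation $N_0$ of the zero mode
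are determined by
\begin{equation}
N=\sum_{p\in\Lambda^*}\frac1{e^{\beta(p^2-\mu_0)}-1},\qquad
N_0=\frac1{e^{-\beta\mu_0}-1}.
\end{equation}
We put $\varrho=N/L^3$ and $\varrho_0=N_0/L^3$. The critical inverse temperature is
$\beta_{\mathrm c}=(4\pi)^{-1}(\varrho/\zeta(3/2))^{-2/3}$. If
$\beta=\kappa\beta_{\mathrm c}$ with fixed $\kappa>1$, then $N_0\sim N$. The free
energy is $F_0=F_0^{\mathrm{BEC}}+F_0^+$ with
\begin{equation}
F_0^{\mathrm{BEC}}=\frac1\beta\ln\big(1-e^{\beta\mu_0}\big)+\mu_0N_0,\qquad
F_0^+=\frac1\beta\sum_{p\in\Lambda_+^*}\ln\big(1-e^{-\beta(p^2-\mu_0)}\big)+\mu_0(N-N_0).
\end{equation}

\subsection{Main results}

Following \cite{BDS}, we define the free energy of the interacting condensate by
\begin{equation}\label{eq:FBEC}
\FB=-\frac1\beta\ln\int_{\mathbb C}
e^{-\beta(4\pi\fa_NL^{-3}|z|^4-\nu|z|^2)}\de z+\nu N_0,
\end{equation}
where $\nu\in\mathbb R$ is such that $|z|^2$ has mean $N_0$ with respect to the
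normalized integrand. The Bogoliubov correction is
\begin{equation}\label{eq:Bog}
\cB=\frac1{2\beta}\sum_{p\in\Lambda_+^*}
\left[\frac{16\pi\fa_N\varrho_0}{p^2}
-\ln\left(1+\frac{16\pi\fa_N\varrho_0}{p^2}\right)\right]\ge0 .
\end{equation}

\begin{theorem}\label{thm:main}
Let $v:[0,\infty)\to[0,\infty]$ be measurable and compactly supported, and let
$I\subset(0,\infty)$ be compact. As $N\to\infty$ with $\beta=\kappa\beta_{\mathrm c}$,
we have, uniformly in $\kappa\in I$,
\begin{equation}\label{eq:main}
F(\beta,N,L)\le F_0^++8\pi\fa_NL^3\varrho^2
+\min\big\{\FB-8\pi\fa_NL^3\varrho_0^2,\ F_0^{\mathrm{BEC}}\big\}
-\cB+O\big(L^{-2}N^{5/9}\big).
\end{equation}
\end{theorem}

The next proposition compares the two entries of the minimum.

\begin{proposition}\label{prop:BEC}
For all values of the parameters,
\begin{equation}
F_0^{\mathrm{BEC}}\le\FB\le
F_0^{\mathrm{BEC}}+8\pi\fa_NL^3\varrho_0^2+\frac1{\beta N_0}.
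\end{equation}
\end{proposition}

Below the critical temperature the bound takes a more explicit form.

\begin{corollary}\label{cor}
If $\fa>0$ and $\kappa>1$ is fixed, then
\begin{equation}
F(\beta,N,L)\le F_0^++4\pi\fa_NL^3\big(2\varrho^2-\varrho_0^2\big)
+\frac{\ln(4\beta\fa_N/L^3)}{2\beta}-\cB+O\big(L^{-2}N^{5/9}\big).
\end{equation}
\end{corollary}

\begin{remark}
\begin{enumerate}[(a)]
\item Since $5/9<7/12<11/18$, Theorem~\ref{thm:main} contains \cite[Theorem~1.1]{BDS}
and \cite[Theorem~1.1]{CD}. No result of these two papers is used in the proof. For
$v\in L^3$ and fixed $\kappa<1$, a separate statement in \cite[Corollary~1.3]{BDS} has
the smaller remainder $N^{1/2}$. We do not reprove that refinement.

\item The division into condensate, Bogoliubov modes and free modes is taken from
\cite{BDS}, as are the distribution of the condensate and the idea of giving the error
in the particle number a favorable sign. Jastrow factors \cite{Jas} were used for the
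present problem in \cite{DS,CD}, and the need for a cancellation between the
interaction energy and the norm was pointed out in \cite{CD}. The way we obtain it, by
discarding all factors that involve the interacting particles, goes back to Dyson
\cite{Dys}. Haberberger and Junge \cite{HJ} also normalize the dressed state as a whole,
in their work on the two-dimensional gas.

\item The replacement of low modes by coherent states is standard, see
\cite{LSY05,Sei08,LNR}, and mixtures of coherent states serve as trial states in the
derivation of classical field theories in \cite{Lia}. Lemma~\ref{lem:entropy} is a
version of the Berezin--Lieb inequality \cite{Ber,Lie}, with the same proof as
\cite[Lemma~4.3]{BDS}. We apply it to the dressed vectors, which makes the additional
entropy estimate from \cite[Lemma~2]{Sei06} unnecessary.

\item The exponent $5/9$ arises twice. A Jastrow factor of range $b$ costs
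$b^{-1}+N^{5/3}b^2$, and coherent states for the momenta $|p|\le P$ cost
$P^5+N^{2/3}/P$. We take $b=N^{-5/9}$ and $P=N^{1/9}$.
\end{enumerate}
\end{remark}

\subsection{Organization of the article}

The trial state is constructed in Section~\ref{sec:trial}. We bound its energy in
Section~\ref{sec:energy} and its entropy in Section~\ref{sec:entropy}, and add the two
bounds in Section~\ref{sec:proof}. Appendix~\ref{app:scat} recalls the definition of
the scattering length, and Appendix~\ref{app:BEC} contains two elementary facts about
$\FB$, one of which is Proposition~\ref{prop:BEC}.

\section{The trial state}\label{sec:trial}

Rescaling lengths by $L$, which replaces $v$ by $L^2v(L\,\cdot)$, reduces the theorem
to the case $L=1$. If $\fa=0$, then $v=0$ almost everywhere, and \eqref{eq:main}
follows from Proposition~\ref{prop:BEC}. From now on we assume $L=1$ and $\fa>0$, and
we abbreviate
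\begin{equation}
T=\frac1\beta\sim N^{2/3},\qquad h=4\pi\fa_N\sim N^{-1},\qquad
\sigma=4hN_0\lesssim\frac{N_0}N\le1 .
\end{equation}

\subsection{Definition of the trial state}

We call the gas \emph{condensed} if $N_0>T$ and \emph{non-condensed} otherwise. The
modes in $\PC$ will be described by coherent states and those in $\PT$ by an ideal gas,
where
\begin{equation}
\begin{aligned}
&\text{condensed case:}&&\PB=\{p\in\Lambda_+^*:|p|\le N^{1/9}\},&&\PC=\PB\cup\{0\},\\
&\text{non-condensed case:}&&\PB=\emptyset,&&\PC=\emptyset,
\end{aligned}
\end{equation}
and $\PT=\Lambda^*\setminus\PC$. For $\lambda<\min\{p^2:p\in\PB\cup\PT\}$ we put
$e_p=p^2-\lambda$, $\gamma_p=(e^{\beta e_p}-1)^{-1}$ and
\begin{equation}
M(\lambda)=\sum_{p\in\PB\cup\PT}\gamma_p,\qquad
\Phi(\lambda)=T\sum_{p\in\PB\cup\PT}\ln\big(1-e^{-\beta e_p}\big).
\end{equation}
The number $M_0=M(\mu_0)$ equals $N-N_0$ in the condensed case and $N$ in the other.
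Since $\Phi'=-M$ is decreasing,
\begin{equation}\label{eq:concave}
\Phi(\lambda)+\lambda M_0\le\Phi(\mu_0)+\mu_0M_0=
\begin{cases}F_0^+&\text{in the condensed case,}\\
F_0&\text{in the non-condensed case.}\end{cases}
\end{equation}
We use $\lambda$ to adjust the particle number. Given a constant $D\ge1$, define
$\mu_\pm$ by
\begin{equation}\label{eq:mupm}
M(\mu_\pm)=M_0\pm DN^{5/9},
\end{equation}
and let $\lambda\in[\mu_-,\mu_+]$ (see Lemma~\ref{lem:lambda}). Both $D$ and $\lambda$
will be chosen in Section~\ref{sec:proof}. Until then all constants are independent of
$D$ and $\lambda$, provided $N$ is large depending on $D$.

We describe the state in the condensed case. \emph{In the non-condensed case the
variables $s,\theta,z$ below are absent. All formulas are then to be read without the
corresponding integrals, and with $s=\bar s=\delta=0$, $\cb=0$ and
$\tg=q=Z_{\mathrm B}=1$.}

\emph{Condensate.} Lemma~\ref{lem:cut} provides a probability density $\tg$ on $[0,2N]$
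with
\begin{equation}\label{eq:tg}
\bar s:=\int s\,\tg(s)\de s=N_0+O(1),\qquad
\int\big(hs^2+T\ln\tg(s)\big)\tg(s)\de s=\FB+O(1).
\end{equation}

\emph{Bogoliubov modes.} For $z\in\mathbb C^{\PB}$ let
$\cb(x)=\sum_{p\in\PB}z_pe^{\ii p\cdot x}$. We give $z$ the Gaussian probability density
\begin{equation}\label{eq:q}
q(z)=\frac1{Z_{\mathrm B}}
\exp\Big(-\beta\sum_{p\in\PB}e_p|z_p|^2-\beta\sigma\|\Re\cb\|_2^2\Big).
\end{equation}
The term with $\sigma$ lowers the expected number of particles in these modes by
\begin{equation}\label{eq:delta}
\delta=\frac T2\sum_{p\in\PB}\Big(\frac1{e_p}-\frac1{e_p+\sigma}\Big).
\end{equation}
We return these particles to the condensate, whose amplitude we take to be
$z_0=\sqrt{s+\delta}$.

\emph{Free modes.} Let $|m\rangle$, $m=(m_p)_{p\in\PT}$, be the occupation number basis
of the Fock space over $\PT$, and let
\begin{equation}\label{eq:w}
w_m=\prod_{p\in\PT}\big(1-e^{-\beta e_p}\big)e^{-\beta e_pm_p}.
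\end{equation}

\emph{Correlations.} Let $f$ be the scattering solution of range $b=N^{-5/9}$ from
Appendix~\ref{app:scat}. We denote by $J$ the operator on $\cF$ that multiplies the
$k$-particle sector by $\prod_{1\le i<j\le k}f(x_i-x_j)$. It commutes with $\cN$ and
satisfies $0\le J\le1$.

For a one-particle function $\phi$ let
$\Psi(\phi)=e^{-\|\phi\|_2^2/2}\bigoplus_{k\ge0}\phi^{\otimes k}/\sqrt{k!}$ be the
coherent state. We write $\cF$ as the tensor product of the Fock spaces over $\PC$ and
$\PT$, and define
\begin{equation}
\psi=\psi_{s,z,m}=\Psi(z_0+\cb)\otimes|m\rangle,\qquad
n_s=\int q(z)\sum_mw_m\|J\psi_{s,z,m}\|^2\de z .
\end{equation}
For a function $A$ of $(s,z,m)$ we set
\begin{equation}\label{eq:Av}
\Av[A]=\iint\sum_m\tau A\de z\de s,\qquad
\tau(s,z,m)=\frac{\tg(s)\,q(z)\,w_m}{n_s}.
\end{equation}
Then $\Av[\|J\psi\|^2]=1$, and our trial state is
\begin{equation}\label{eq:Gamma}
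\Gamma=\int_0^{2\pi}\Av\Big[\,\big|e^{\ii\theta\cN}J\psi\big\rangle
\big\langle e^{\ii\theta\cN}J\psi\big|\,\Big]\frac{\mathrm d\theta}{2\pi}.
\end{equation}
The phase $\theta$ does not affect the energy or the particle number. It matters only
for the entropy.

\subsection{Preparatory lemmas}

\begin{lemma}\label{lem:lambda}
The numbers $\mu_\pm$ exist, and for $\lambda\in[\mu_-,\mu_+]$ we have
$M(\lambda)\le2N$ and $\sum_{p\in\PB\cup\PT}\gamma_p^2\lesssim T^2$. In the condensed
case we also have
\begin{equation}\label{eq:lambda}
|\lambda|\le\frac T{N_0}+CDN^{-1/9}\le2,\qquad
e_p\sim p^2\ \ (p\ne0),\qquad 0\le\delta\lesssim\sigma T .
\end{equation}
\end{lemma}

\begin{proof}
The function $M$ increases continuously from $0$ to $\infty$. In the condensed case
$|\mu_0|=T\ln(1+1/N_0)\le T/N_0\le1$. Keeping only a mode with $|p|=2\pi$, we find
$M'\ge\beta\gamma_p^2\gtrsim T$ on $[-2,2]$. Hence $\mu_\pm$ exist and
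$|\mu_\pm-\mu_0|\lesssim DN^{5/9}/T$, which gives \eqref{eq:lambda}. In the
non-condensed case $\mu_\pm<0$ exist because $M_0=N$. Every term of $M$ is increasing,
so $\gamma_0\le N_0+DN^{5/9}\le2T$. In both cases $\gamma_p\le T/e_p\lesssim T/p^2$ for
$p\neq0$, and $\sum_{p\ne0}|p|^{-4}<\infty$.
\end{proof}

\subsubsection*{The undressed state as a Gaussian field}

Let $(z_p)_{p\in\PB}$ be distributed according to $q$. Independently, let
$(z_p)_{p\in\PT}$ be independent, centered, rotation-invariant complex Gaussians with
$\E|z_p|^2=\gamma_p$. Define
\begin{equation}
\ct(x)=\sum_{p\in\PT}z_pe^{\ii p\cdot x},\qquad
\phi_s=\sqrt{s+\delta}+\cb+\ct .
\end{equation}
Almost surely the series converges uniformly, because $\sum_p\gamma_p^{1/2}<\infty$. We
have the Glauber representation \cite{Gla}
\begin{equation*}
\sum_mw_m|m\rangle\langle m|=\E\,|\Psi(\ct)\rangle\langle\Psi(\ct)|.
\end{equation*}
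Indeed, the off-diagonal matrix elements of the right side vanish by rotation
invariance. The diagonal ones are products of the numbers
$\E[e^{-|z_p|^2}|z_p|^{2m_p}/m_p!]=\gamma_p^{m_p}(1+\gamma_p)^{-m_p-1}$, which are the
factors in \eqref{eq:w}. Consequently, for any multiplication operator $A\ge0$ on $\cF$
and any function $G\ge0$ of $z\in\mathbb C^{\PB}$,
\begin{equation}\label{eq:Glauber}
\int q(z)G(z)\sum_mw_m\langle\psi,A\psi\rangle\de z
=\E\big[G\,\langle\Psi(\phi_s),A\Psi(\phi_s)\rangle\big].
\end{equation}
In particular,
\begin{equation}
n_s=\E\,n(\phi_s),\qquad\text{where}\qquad n(\phi)=\|J\Psi(\phi)\|^2\in(0,1].
\end{equation}

The map $z\mapsto(\Re\cb,\Im\cb)$ is a real-linear isometry from $\mathbb C^{\PB}$ onto
two copies of the space of real trigonometric polynomials with frequencies in $\PB$. In
these variables the exponent in \eqref{eq:q} is $-\beta$ times the sum of the quadratic
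forms of $-\Delta-\lambda+\sigma$ and $-\Delta-\lambda$. Therefore
\begin{equation}\label{eq:ZB}
Z_{\mathrm B}=\prod_{p\in\PB}\frac T{\sqrt{e_p(e_p+\sigma)}},
\end{equation}
and the real and imaginary parts $X$ and $Y$ of $\cb+\ct$ are independent, centered,
translation-invariant Gaussian fields. Their covariances $C_X(x-y)$ and $C_Y(x-y)$ have
the Fourier coefficients
\begin{equation}\label{eq:cov}
\widehat C_X(p)=\frac T{2(e_p+\sigma)},\quad
\widehat C_Y(p)=\frac T{2e_p}\quad(p\in\PB),\qquad
\widehat C_X(p)=\widehat C_Y(p)=\frac{\gamma_p}2\quad(p\in\PT).
\end{equation}
In the condensed case $\widehat C_X(0)=\widehat C_Y(0)=0$. We put $\tM=2C_Y(0)$, so that
$C_X(0)=\tM/2-\delta$. The inequality $0\le y^{-1}-(e^y-1)^{-1}\le1/2$, the bound
$|\PB|\lesssim N^{1/3}$ and Lemma~\ref{lem:lambda} give
\begin{equation}\label{eq:tM}
\tM=M(\lambda)+O(N^{1/3}),\qquad
\|C_X\|_\infty+\|C_Y\|_\infty\lesssim N,\qquad
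\|C_X\|_2+\|C_Y\|_2\lesssim T .
\end{equation}

\begin{lemma}\label{lem:field}
Uniformly in $s\in[0,2N]$ and $x\in\Lambda$ we have $\E|\phi_s(x)|^8\lesssim N^4$ and
\begin{equation}\label{eq:moments}
\E|\phi_s(x)|^2=s+\tM,\qquad
\E|\phi_s(x)|^4=s^2+4s\tM+2\tM^2-4s\delta-2\delta^2 .
\end{equation}
Moreover, $\Var G\lesssim T^2$ for each of the three random variables
\begin{equation}\label{eq:G}
G=\|\phi_s\|_2^2,\qquad G=h\|\phi_s\|_4^4,\qquad G=\|\Re\cb\|_2^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $t=s+\delta\lesssim N$, so that $|\phi_s|^2=(\sqrt t+X)^2+Y^2$. The bound for the
eighth moment follows from \eqref{eq:tM}. With $c_X=\tM/2-\delta$ and $c_Y=\tM/2$ we have
$\E|\phi_s(x)|^2=t+c_X+c_Y$ and
\begin{equation*}
\E|\phi_s(x)|^4=t^2+6tc_X+2tc_Y+3c_X^2+2c_Xc_Y+3c_Y^2,
\end{equation*}
which is \eqref{eq:moments}.

Let $j\in\{1,2\}$. By Wick's theorem, the covariance of $|\phi_s(x)|^{2j}$ and
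$|\phi_s(y)|^{2j}$ is a finite sum over pairings in which $k\ge1$ pairs join $x$ to $y$.
Each term is a product of $k$ factors $C_X(x-y)$ or $C_Y(x-y)$ and of a coefficient of
size $O(N^{2j-k})$, made of powers of $\sqrt t$, $c_X$ and $c_Y$. If $k=1$, an odd number
of factors is left at $x$, so the coefficient contains $\sqrt t$. The integral of such a
term over $x$ and $y$ vanishes, because either $t=0$ or
$\widehat C_X(0)=\widehat C_Y(0)=0$. If $k\ge2$, the term is at most
$CN^{2j-2}(C_X^2+C_Y^2)(x-y)$ in absolute value. By \eqref{eq:tM} we conclude that
$\Var\|\phi_s\|_{2j}^{2j}\lesssim N^{2j-2}T^2$. Finally,
$\Var\|\Re\cb\|_2^2=2\sum_{p\in\PB}\widehat C_X(p)^2\lesssim T^2$.
\end{proof}

\subsubsection*{The effect of the Jastrow factor}

The Jastrow factor changes the law of $\phi_s$ by the weight $n(\phi_s)/n_s$. The next
lemma shows that this change can be neglected.

\begin{lemma}\label{lem:tilt}
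Uniformly in $s\in[0,2N]$ we have $1-CN^{-1/9}\le n_s\le1$, and each $G$ in \eqref{eq:G}
satisfies
\begin{equation}\label{eq:tilt}
n_s^{-1}\,\E[n(\phi_s)G]=\E G+O(N^{5/9}).
\end{equation}
\end{lemma}

\begin{proof}
From $1-J^2\le\sum_{i<j}(1-f(x_i-x_j)^2)$ and \eqref{eq:f} we obtain
\begin{equation*}
1-n(\phi)\le\frac12\iint\big(1-f(x-y)^2\big)|\phi(x)|^2|\phi(y)|^2\de x\de y
\lesssim\frac{b^2}N\|\phi\|_4^4 .
\end{equation*}
By Lemma~\ref{lem:field}, $(\E[(1-n(\phi_s))^2])^{1/2}\lesssim Nb^2=N^{-1/9}$. This proves
the first claim. For the second we write
\begin{equation*}
\E[n(\phi_s)G]-n_s\,\E G=\E\big[(n(\phi_s)-1)(G-\E G)\big].
\end{equation*}
By the Cauchy--Schwarz inequality, the right side is $O(N^{-1/9}T)=O(N^{5/9})$.
\end{proof}

\begin{lemma}\label{lem:number}
There is a constant $C_0\ge1$, independent of $D$, such that
\begin{equation}
\big|\tr[\cN\Gamma]-N-(M(\lambda)-M_0)\big|\le C_0N^{5/9}.
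\end{equation}
\end{lemma}

\begin{proof}
Since $\|(\cN-\|\phi\|_2^2)\Psi(\phi)\|=\|\phi\|_2$, we have
$|\langle\Psi(\phi),J^2\cN\Psi(\phi)\rangle-n(\phi)\|\phi\|_2^2|\le\|\phi\|_2$. Hence
\eqref{eq:Glauber}, \eqref{eq:moments} and \eqref{eq:tilt} give
$\tr[\cN\Gamma]=\bar s+\tM+O(N^{5/9})$. It remains to use \eqref{eq:tM} and
$\bar s+M_0=N+O(1)$.
\end{proof}

\section{Bound for the energy}\label{sec:energy}

The expectation of $\cK-\lambda\cN$ in the vector $\psi_{s,z,m}$ is
\begin{equation}\label{eq:E}
E(s,z,m)=-\lambda(s+\delta)+\sum_{p\in\PB}e_p|z_p|^2+\sum_{p\in\PT}e_pm_p .
\end{equation}
We define $\cE=\Av[E\,\|J\psi\|^2]$. This number is finite, and we never have to
evaluate it, because it appears with the opposite sign in the bound for the entropy.

\begin{proposition}\label{prop:energy}
The state $\Gamma$ in \eqref{eq:Gamma} satisfies
\begin{equation}
\tr[(\cH_N-\lambda\cN)\Gamma]\le\cE+h\int s^2\,\tg(s)\de s
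+h\big(4\bar s\tM+2\tM^2\big)-4h\bar s\delta+CN^{5/9}.
\end{equation}
\end{proposition}

In each particle sector $\psi$ is a trigonometric polynomial and $J\in H^1\cap L^\infty$.
We use the identity
$|\nabla(J\psi)|^2=|\nabla J|^2|\psi|^2+\Re\,\nabla(J^2\overline\psi)\cdot\nabla\psi$,
integrate by parts, and sum over the sectors. Since $\psi$ is in the domain of $\cK$ and
of $\cN$, this gives
\begin{equation}\label{eq:split}
\langle J\psi,(\cH_N-\lambda\cN)J\psi\rangle
=\langle\psi,W\psi\rangle+\Re\langle J^2\psi,(\cK-\lambda\cN)\psi\rangle,
\end{equation}
where $W\ge0$ is the multiplication operator
\begin{equation}
W=\sum_i|\nabla_iJ|^2+\sum_{i<j}v_N(x_i-x_j)J^2 .
\end{equation}

\subsection{Analysis of the interaction term}

\begin{lemma}\label{lem:W}
For every continuous $\phi:\Lambda\to\mathbb C$,
\begin{equation}
\langle\Psi(\phi),W\Psi(\phi)\rangle\le
n(\phi)\Big[\big(1+CN^{-4/9}\big)h\|\phi\|_4^4+CN^{-8/3}\|\phi\|_6^6\Big].
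\end{equation}
\end{lemma}

\begin{proof}
Let $J_{ij}$ and $J_{ijl}$ be the Jastrow factors of the configuration from which the
indicated particles have been removed, and let $\xi=|\nabla f|^2+\frac12v_Nf^2$. The
product rule and $0\le f\le1$ imply
\begin{equation}\label{eq:Wpoint}
W\le\sum_{i\ne j}\xi(x_i-x_j)J_{ij}^2
+\sum_{i,j,l\text{ distinct}}|\nabla f(x_i-x_j)|\,|\nabla f(x_i-x_l)|\,J_{ijl}^2 .
\end{equation}
In the $k$-particle sector,
$|\Psi(\phi)|^2=e^{-\|\phi\|_2^2}\prod_{i=1}^k|\phi(x_i)|^2/k!$. The first sum in
\eqref{eq:Wpoint} has $k(k-1)$ terms with equal expectation, which turns $1/k!$ into
$1/(k-2)!$. Integration over the other $k-2$ particles and summation over $k$ then
reproduce $n(\phi)$. (This is Mecke's formula for the Poisson process, see
\cite[Chapter~4]{LP}.) The expectation of the first sum therefore equals
\begin{equation*}
n(\phi)\iint\xi(x-y)|\phi(x)|^2|\phi(y)|^2\de x\de y\le n(\phi)\|\xi\|_1\|\phi\|_4^4 .
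\end{equation*}
In the same way, using H\"older's inequality, the expectation of the second sum is at
most $n(\phi)\|\nabla f\|_1^2\|\phi\|_6^6$. The claim follows from \eqref{eq:f}.
\end{proof}

\subsection{Analysis of the kinetic term}

\begin{lemma}\label{lem:K}
We have $\Av[\Re\langle J^2\psi,(\cK-\lambda\cN)\psi\rangle]\le\cE+CN^{5/9}$.
\end{lemma}

\begin{proof}
Since $a_p\psi=z_p\psi$ for $p\in\PC$ and $a_p^*a_p\psi=m_p\psi$ for $p\in\PT$,
\begin{equation*}
(\cK-\lambda\cN)\psi=E\psi+r,\qquad
r=\sum_{p\in\PC}e_pz_p\,(a_p^*-\overline{z_p})\psi .
\end{equation*}
The term $E\psi$ contributes $\cE$. In the non-condensed case $r=0$, and we are done. In
the condensed case the vectors $(a_p^*-\overline{z_p})\psi$, $p\in\PC$, are orthonormal
and orthogonal to $\psi$, by the canonical commutation relations. With
$(1-J^2)^2\le1-J^2$ we find
\begin{equation*}
|\langle J^2\psi,r\rangle|=|\langle(1-J^2)\psi,r\rangle|
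\le T\big(1-\|J\psi\|^2\big)+\beta\sum_{p\in\PC}e_p^2|z_p|^2 .
\end{equation*}
By Lemma~\ref{lem:tilt}, the average of the first term is $O(TN^{-1/9})$. For $p\in\PB$
we have $\E|z_p|^2\le T/e_p$ by \eqref{eq:cov}, and $e_0^2z_0^2\lesssim N$ by
\eqref{eq:lambda}. The average of the second term is therefore bounded by a constant
times $\beta N+\sum_{p\in\PB}e_p\lesssim N^{5/9}$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:energy}}

We apply \eqref{eq:Glauber} with $A=W$ and then Lemma~\ref{lem:W}. By
Lemma~\ref{lem:field} and $n_s\ge1/2$, the two error terms in Lemma~\ref{lem:W}
contribute $O(N^{5/9})$ and $O(N^{1/3})$. With \eqref{eq:tilt} for $G=h\|\phi_s\|_4^4$ we
obtain
\begin{equation*}
\Av[\langle\psi,W\psi\rangle]\le h\int\E\|\phi_s\|_4^4\ \tg(s)\de s+CN^{5/9}.
\end{equation*}
We insert \eqref{eq:moments} and drop the term $-2\delta^2$. Together with
\eqref{eq:split} and Lemma~\ref{lem:K}, this proves the proposition. \qed

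\section{Bound for the entropy}\label{sec:entropy}

For $p\in\PB$ we write $y_p=\sigma/e_p$.

\begin{proposition}\label{prop:entropy}
The state $\Gamma$ in \eqref{eq:Gamma} satisfies
\begin{equation}
\begin{aligned}
-TS(\Gamma)\le{}&-\cE+\Phi(\lambda)-\lambda(\bar s+\delta)+T\int\tg\ln\tg\de s\\
&+\frac T2\sum_{p\in\PB}\Big[\ln(1+y_p)-\frac{y_p}{1+y_p}\Big]+CN^{5/9}.
\end{aligned}
\end{equation}
\end{proposition}

The proof uses the following inequality, in which the vectors need be neither normalized
nor orthogonal.

\begin{lemma}\label{lem:entropy}
Let $\omega\mapsto u_\omega$ be a measurable family of vectors, indexed by a
$\sigma$-finite measure space, with $\int|u_\omega\rangle\langle u_\omega|\de\omega\le1$.
Assume that $\tau\ge0$, that
$\Gamma=\int\tau(\omega)|u_\omega\rangle\langle u_\omega|\de\omega$ is a state, and that
$\int\tau|\ln\tau|\,\|u_\omega\|^2\de\omega<\infty$. Then
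\begin{equation}
S(\Gamma)\ge-\int\tau(\omega)\ln\tau(\omega)\,\|u_\omega\|^2\de\omega .
\end{equation}
\end{lemma}

\begin{proof}
Let $(\varphi_k)$ be an orthonormal eigenbasis of $\Gamma$. The measure
$|\langle\varphi_k,u_\omega\rangle|^2\de\omega$ has mass at most one, and the integral of
$\tau$ against it is the $k$-th eigenvalue. The function $\eta(x)=-x\ln x$ is concave on
$[0,\infty)$ and vanishes at $0$. Jensen's inequality, with the missing mass placed at
$\tau=0$, gives
\begin{equation*}
\eta\big(\langle\varphi_k,\Gamma\varphi_k\rangle\big)
\ge\int\eta(\tau(\omega))\,|\langle\varphi_k,u_\omega\rangle|^2\de\omega .
\end{equation*}
Now sum over $k$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:entropy}]
Take $\omega=(s,\theta,z,m)$ and $u_\omega=Je^{\ii\theta\cN}\psi_{s,z,m}$, with the
product of $(2\pi)^{-1}\de s\de\theta\de z$ and the counting measure. Up to a phase,
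$e^{\ii\theta\cN}\psi$ equals $\Psi(e^{\ii\theta}(z_0+\cb))\otimes|m\rangle$. The map
$(s,\theta,z)\mapsto e^{\ii\theta}(\sqrt{s+\delta},z)$ carries
$(2\pi)^{-1}\de s\de\theta\de z$ to the standard measure on a subset of
$\mathbb C^{\PC}$. Since coherent states resolve the identity and the $|m\rangle$ form an
orthonormal basis,
\begin{equation*}
\int|u_\omega\rangle\langle u_\omega|\de\omega\le J^2\le1 .
\end{equation*}
From \eqref{eq:q}, \eqref{eq:w}, \eqref{eq:Av} and \eqref{eq:E} we read off
\begin{equation}\label{eq:lntau}
\begin{aligned}
T\ln\tau={}&-E-\lambda(s+\delta)+T\ln\tg(s)-T\ln n_s-\sigma\|\Re\cb\|_2^2\\
&-T\ln Z_{\mathrm B}+T\sum_{p\in\PT}\ln\big(1-e^{-\beta e_p}\big).
\end{aligned}
\end{equation}
Each term is absolutely integrable with respect to $\Av$. Hence Lemma~\ref{lem:entropy}
applies and gives $-TS(\Gamma)\le\Av[\|J\psi\|^2\,T\ln\tau]$.

The first term in \eqref{eq:lntau} contributes $-\cE$. By the definition of $n_s$,
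functions of $s$ alone are simply integrated against $\tg$, and
$-T\ln n_s\lesssim N^{5/9}$ by Lemma~\ref{lem:tilt}. Equations \eqref{eq:Glauber},
\eqref{eq:tilt} and \eqref{eq:cov} show that
\begin{equation*}
\sigma\Av\big[\|J\psi\|^2\,\|\Re\cb\|_2^2\big]
=\frac T2\sum_{p\in\PB}\frac{y_p}{1+y_p}+O(N^{5/9}).
\end{equation*}
Finally, \eqref{eq:ZB} and the inequality $\ln y\le\ln(1-e^{-y})+y$ for $y>0$ give
\begin{equation*}
-T\ln Z_{\mathrm B}\le
\sum_{p\in\PB}\Big[T\ln\big(1-e^{-\beta e_p}\big)+e_p+\frac T2\ln(1+y_p)\Big].
\end{equation*}
The first terms on the right side complete the last sum in \eqref{eq:lntau} to
$\Phi(\lambda)$, and $\sum_{p\in\PB}e_p\lesssim N^{5/9}$.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

We choose $D=C_0$ with $C_0$ from Lemma~\ref{lem:number}. For $\lambda$ we take the point
of $[\mu_-,\mu_+]$ that is closest to the chemical potential $\mu$ in \eqref{eq:F}. If
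$\mu>\lambda$, then $\lambda=\mu_+$, and $\tr[\cN\Gamma]\ge N$ by \eqref{eq:mupm} and
Lemma~\ref{lem:number}. Likewise, $\mu<\lambda$ implies $\tr[\cN\Gamma]\le N$. In all
cases $(\mu-\lambda)(N-\tr[\cN\Gamma])\le0$, and \eqref{eq:Gibbs} yields
\begin{equation*}
F(\beta,N,1)\le\tr[(\cH_N-\lambda\cN)\Gamma]-TS(\Gamma)+\lambda N .
\end{equation*}
We insert Propositions~\ref{prop:energy} and \ref{prop:entropy}. The term $\cE$ cancels,
and we are left with
\begin{equation}\label{eq:sum}
\begin{aligned}
F(\beta,N,1)\le{}&\Phi(\lambda)+\lambda(N-\bar s)
+\int\big(hs^2+T\ln\tg\big)\tg\de s+h\big(4\bar s\tM+2\tM^2\big)\\
&-\lambda\delta-4h\bar s\delta
+\frac T2\sum_{p\in\PB}\Big[\ln(1+y_p)-\frac{y_p}{1+y_p}\Big]+CN^{5/9}.
\end{aligned}
\end{equation}
Here $\tM=M_0+O(N^{5/9})$ by \eqref{eq:mupm} and \eqref{eq:tM}. The function
$\Theta(y)=y-\ln(1+y)$ satisfies $0\le\Theta(y)\le y^2/2$ and $0\le\Theta'(y)\le y$ for
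$y\ge0$, and $\cB=\frac T2\sum_{p\ne0}\Theta(\sigma/p^2)$.

\emph{The non-condensed case.} Here \eqref{eq:sum} and \eqref{eq:concave} give
\begin{equation*}
F(\beta,N,1)\le F_0^++F_0^{\mathrm{BEC}}+2hN^2+CN^{5/9}.
\end{equation*}
Since $N_0\le T$, we have $\cB\lesssim T\sigma^2\lesssim1$ and $hN_0^2\lesssim N^{1/3}$.
By Proposition~\ref{prop:BEC}, $F_0^{\mathrm{BEC}}$ therefore exceeds the minimum in
\eqref{eq:main} by at most $CN^{1/3}$. This proves \eqref{eq:main}.

\emph{The condensed case.} By \eqref{eq:tg} and \eqref{eq:lambda}, replacing $\bar s$ by
$N_0$ and $\tM$ by $N-N_0$ in \eqref{eq:sum} costs $O(N^{5/9})$. After this,
\eqref{eq:concave} and \eqref{eq:tg} bound the first line of \eqref{eq:sum} by
\begin{equation*}
F_0^++\FB+2h(N^2-N_0^2)+O(1).
\end{equation*}
For the second line, \eqref{eq:lambda} implies
$\sigma|\lambda|\lesssim T/N+N^{-1/9}\lesssim N^{-1/9}$, and hence
$|\lambda|\delta\lesssim N^{5/9}$. By \eqref{eq:delta} we have
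$4hN_0\delta=\frac T2\sum_{p\in\PB}y_p^2/(1+y_p)$, so that
\begin{equation*}
-4hN_0\delta+\frac T2\sum_{p\in\PB}\Big[\ln(1+y_p)-\frac{y_p}{1+y_p}\Big]
=-\frac T2\sum_{p\in\PB}\Theta(y_p).
\end{equation*}
The right side differs from $-\cB$ by at most a constant times
\begin{equation*}
T\sum_{p\in\PB}\frac{\sigma^2|\lambda|}{|p|^6}
+T\sum_{|p|>N^{1/9}}\frac{\sigma^2}{|p|^4}\lesssim TN^{-1/9}\lesssim N^{5/9}.
\end{equation*}
Altogether,
\begin{equation*}
F(\beta,N,1)\le F_0^++2hN^2+\big(\FB-2hN_0^2\big)-\cB+CN^{5/9}.
\end{equation*}
By Proposition~\ref{prop:BEC}, the term in parentheses exceeds the minimum in
\eqref{eq:main} by at most $T/N_0\le1$. This completes the proof of
Theorem~\ref{thm:main}. \qed

\begin{proof}[Proof of Corollary~\ref{cor}]
We use in \eqref{eq:var} the density proportional to $e^{-\beta h(s-N_0)^2}$ on
$[0,2N_0]$. Since $\beta hN_0^2\sim N^{1/3}$,
\begin{equation*}
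\FB\le hN_0^2-T\ln\int_{-N_0}^{N_0}e^{-\beta hu^2}\de u
=hN_0^2+\frac T2\ln(4\beta\fa_N)+O(1).
\end{equation*}
The claim follows from \eqref{eq:main} with the first entry of the minimum.
\end{proof}

\appendix

\section{The scattering equation}\label{app:scat}

We use the following standard result, see \cite[Appendix~C, Theorem~C.1]{LSSY}, which
also defines the scattering length. For $b>R/N$, the functional
\begin{equation*}
\int_{|x|<b}\Big(|\nabla f|^2+\frac12v_N|f|^2\Big)\de x
\end{equation*}
has a unique minimizer among the $H^1$-functions that equal $1$ on the sphere $|x|=b$.
The minimizer is radial and nonnegative, it equals $(1-\fa_N/|x|)/(1-\fa_N/b)$ for
$R/N<|x|<b$, and the minimum is $4\pi\fa_N/(1-\fa_N/b)$.

We take $b=N^{-5/9}$ and extend $f$ by $1$ to the torus. Replacing $f$ by $\min\{f,1\}$
does not increase the functional, so $0\le f\le1$. With
$\xi=|\nabla f|^2+\frac12v_Nf^2$ we have
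\begin{equation}\label{eq:f}
\|\xi\|_1\le h\big(1+CN^{-4/9}\big),\qquad
\|1-f^2\|_1\lesssim\frac{b^2}N,\qquad
\|\nabla f\|_1^2\lesssim\frac{b^3}N=N^{-8/3}.
\end{equation}
The first bound follows from the value of the minimum. The second holds because
$1-f^2\le2\fa_N/|x|$ for $R/N<|x|<b$, while the ball $|x|\le R/N$ has volume $O(N^{-3})$.
The third follows from the first and the Cauchy--Schwarz inequality.

\section{Properties of the free energy of the condensate}\label{app:BEC}

We again set $L=1$. In the variable $s=|z|^2$, the definition \eqref{eq:FBEC} reads
$\FB=-T\ln Z+\nu N_0$, where $g(s)=Z^{-1}e^{-\beta(hs^2-\nu s)}$ is a probability density
on $[0,\infty)$ with mean $N_0$. For any probability density $\rho$ on $[0,\infty)$ with
mean $N_0$, the inequality $\int\rho\ln(\rho/g)\ge0$ gives
\begin{equation}\label{eq:var}
\FB\le\int_0^\infty\big(hs^2+T\ln\rho(s)\big)\rho(s)\de s,
\end{equation}
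with equality for $\rho=g$.

\begin{proof}[Proof of Proposition~\ref{prop:BEC}]
Let $\rho(s)=N_0^{-1}e^{-s/N_0}$. We use this density in \eqref{eq:var} for an upper
bound. For a lower bound we use $h\ge0$ and $\int g\ln g\ge\int g\ln\rho=-1-\ln N_0$.
The result is
\begin{equation*}
0\le\FB+T(1+\ln N_0)\le2hN_0^2 .
\end{equation*}
On the other hand, $F_0^{\mathrm{BEC}}=-T\ln N_0-T(N_0+1)\ln(1+1/N_0)$, and
$1\le(N_0+1)\ln(1+1/N_0)\le1+1/N_0$.
\end{proof}

\begin{lemma}\label{lem:cut}
Assume that $\fa>0$ and $N_0>T$. Then the normalized restriction $\tg$ of $g$ to $[0,2N]$
satisfies \eqref{eq:tg}.
\end{lemma}

\begin{proof}
The identities $\int_0^\infty g'\de s=-g(0)\le0$ and $\int_0^\infty(sg)'\de s=0$ give
$\nu\le2hN_0$ and $\nu N_0=2h\int s^2g\de s-T\ge-T$. In particular, $|\nu|\lesssim1$. For
$s\ge N$ we have $2hs\ge\nu$, and hence $g(s+N)\le\varepsilon g(s)$ with
$\varepsilon=e^{-\beta hN^2}\le e^{-cN^{1/3}}$ for some $c>0$. It follows that
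\begin{equation*}
\varepsilon':=\int_{2N}^\infty g\de s\le\varepsilon,\qquad
\int_{2N}^\infty sg\de s\le\varepsilon\int_N^\infty2sg\de s\le2N\varepsilon .
\end{equation*}
Thus $\bar s=N_0+O(N\varepsilon)$, and
\begin{equation*}
\int\big(hs^2+T\ln\tg\big)\tg\de s=\nu\bar s-T\ln Z-T\ln(1-\varepsilon')
=\FB+O(N\varepsilon). \qedhere
\end{equation*}
\end{proof}

\end{document}
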